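\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\oL}{\mathscr{L}}
\newcommand{\oV}{\mathscr{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\wrt}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Bilinear embedding via a Caccioppoli inequality]{Bilinear embedding on irregular domains via a Caccioppoli inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

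\begin{abstract}
Let $\Omega\subseteq\R^d$ be an arbitrary open set. We give a short proof of the bilinear embedding of Carbonaro and Dragi\v{c}evi\'c for $p$-elliptic divergence-form operators with mixed boundary conditions on $\Omega$, and hence of their theorem on functional calculus and maximal regularity. The Bellman function and its approximations are replaced by one smooth compactly supported test function and an integration over scales. The original statement also allows certain pairs of boundary conditions for which its proof is known to have a gap. We settle these in an appendix: the embedding is true for one order of the exponents and false for the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$ be open and nonempty. We write $A\in\cA(\Omega)$ if $A:\Omega\to\C^{d\times d}$ is measurable and there are $\lambda,\Lambda>0$ such that, almost everywhere,
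\[
\Re\sk{A\xi}{\xi}\geq\lambda|\xi|^2\quad\text{and}\quad|A\xi|\leq\Lambda|\xi|,\qquad\forall\xi\in\C^d.
\]
The best constants are called $\lambda(A)$ and $\Lambda(A)$. Given a closed subspace $\oV$ of $W^{1,2}(\Omega)$ that contains $W^{1,2}_0(\Omega)$, let $\oL^A$ be the operator on $L^2(\Omega)$ defined by the form on the right-hand side of
\begin{equation}\label{eq:ibp}
\int_\Omega(\oL^Au)\,\overline{\varphi}=\int_\Omega\sk{A\nabla u}{\nabla\varphi},\qquad u\in{\rm D}(\oL^A)\subseteq\oV,\quad\varphi\in\oV.
\end{equation}
Then $T^{A,\oV}_t=\exp(-t\oL^A)$ is an analytic contraction semigroup on $L^2(\Omega)$; see \cite[Chapters 1 and 4]{O}. Throughout, $1<p<\infty$ and $q=p/(p-1)$.

\subsection{Boundary conditions}\label{s:bc}
For a closed set $D\subseteq\partial\Omega$, let $W^{1,2}_D(\Omega)$ be the closure in $W^{1,2}(\Omega)$ of the restrictions to $\Omega$ of functions in $C_c^\infty(\R^d\setminus D)$. The choice $D=\partial\Omega$ gives $W^{1,2}_0(\Omega)$. As in \cite{CD-Mixed}, every form domain will be either $W^{1,2}(\Omega)$ or one of the spaces $W^{1,2}_D(\Omega)$.

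We call two such spaces \emph{compatible} if both equal $W^{1,2}(\Omega)$, or both are of the form $W^{1,2}_D(\Omega)$, possibly with different sets $D$, or one of them is $W^{1,2}_0(\Omega)$. For the spaces at hand, this is Poggio's Assumption~BE \cite{Poggio}. Every space is compatible with itself.

\subsection{$p$-ellipticity}
Following \cite{CD-DivForm}, put $\cI_p\xi=\xi+(1-2/p)\overline\xi$ and
\[
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\ \min_{|\xi|=1}\Re\sk{A(x)\xi}{\cI_p\xi},
\]
and say that $A$ is \emph{$p$-elliptic} if $\Delta_p(A)>0$. The condition was found independently in \cite{DP}, and its non-strict version appears in \cite{CM}. The identities $\cI_p(i\xi)=i\,\cI_q\xi$ and $\cI_p\xi+\cI_q\xi=2\xi$ give
\begin{equation}\label{eq:Delta}
\Delta_p(A)=\Delta_q(A)\leq\lambda(A).
\end{equation}
For a pair $A,B\in\cA(\Omega)$ we abbreviate
\[
\Delta=\min\{\Delta_p(A),\Delta_p(B)\},\quad\lambda=\min\{\lambda(A),\lambda(B)\},\quad\Lambda=\max\{\Lambda(A),\Lambda(B)\}.
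\]

\subsection{The bilinear embedding}
Our purpose is to give a simple proof of the following theorem of Carbonaro and Dragi\v{c}evi\'c \cite[Theorem~2]{CD-Mixed}.

\begin{theorem}\label{t:bil}
Let $\oV,\oV'$ be compatible and let $A,B\in\cA(\Omega)$ be $p$-elliptic. Then
\begin{equation}\label{eq:bil}
\int_0^\infty\!\!\int_\Omega\big|\nabla T^{A,\oV}_tf\big|\,\big|\nabla T^{B,\oV'}_tg\big|\wrt x\wrt t\leq C\|f\|_p\|g\|_q
\end{equation}
for all $f\in(L^2\cap L^p)(\Omega)$ and $g\in(L^2\cap L^q)(\Omega)$, in particular for all $f,g\in(L^p\cap L^q)(\Omega)$. One can take $C=C_0\Lambda/(\lambda\Delta)$ with an absolute constant $C_0$.
\end{theorem}

For $\Omega=\R^d$ this was proved in \cite{DV} for real coefficients and in \cite{CD-DivForm} for complex ones. Both proofs rest on convexity properties of the Bellman function of Nazarov and Treil \cite{NT}. The Hessian of that function is unbounded, which obstructs integration by parts on a general open set. In \cite{CD-Mixed} the function is therefore mollified, truncated, and then corrected so as to restore its convexity with respect to $(A,B)$. This construction is used again in \cite{CD-Pot,BER,Poggio}. Recently Morelato and Poggio \cite{MP} simplified the approximation by means of another two-parameter sequence, taken from Poggio's thesis, while keeping the Bellman function.

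The proof below needs no Bellman function, and no function of two variables in it has to be convex. It uses only the $L^2$ theory of the semigroups and the chain rule for smooth functions.

The statement in \cite{CD-Mixed} does not ask for compatibility. Poggio \cite{Poggio} noticed that \cite[Lemma~19]{CD-Mixed} can fail without it, added it as a hypothesis, and left open whether \eqref{eq:bil} itself requires it. The omitted pairs consist of $W^{1,2}(\Omega)$ and a space $W^{1,2}_D(\Omega)$. They are harmless for $p=2$, by \eqref{eq:L2} below, so by symmetry it remains to consider $p>2$.

\begin{proposition}\label{p:rest}
Let $p>2$.
\begin{enumerate}
\item[\rm(i)] If $\oV=W^{1,2}(\Omega)$, $\oV'=W^{1,2}_D(\Omega)$ and $A,B$ are $p$-elliptic, then \eqref{eq:bil} holds with $C$ depending only on $p,\Delta,\lambda,\Lambda$.
\item[\rm(ii)] There are $\Omega\subset\R^3$, $D$, and real symmetric $A,B\in\cA(\Omega)$ such that, for $\oV=W^{1,2}_D(\Omega)$ and $\oV'=W^{1,2}(\Omega)$, no constant $C$ makes \eqref{eq:bil} true for all $f,g\in(L^p\cap L^q)(\Omega)$.
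\end{enumerate}
\end{proposition}

Thus the unrestricted statement is false, and Theorem~\ref{t:bil} together with (i) covers all its cases other than the one refuted in (ii). Proposition~\ref{p:rest} is proved in Appendix~\ref{s:app} and is not used elsewhere.

\subsection{Functional calculus and maximal regularity}
In Section~\ref{s:calc} we recover \cite[Theorem~3]{CD-Mixed}, which involves only one form domain.

\begin{theorem}\label{t:calc}
Let $\oV$ be as in Section~\ref{s:bc} and let $A\in\cA(\Omega)$ be $p$-elliptic. Then $(T^{A,\oV}_t)_{t>0}$ extends to an analytic contraction semigroup on $L^p(\Omega)$. Its negative generator has a bounded $H^\infty$-calculus of angle less than $\pi/2$ and parabolic maximal regularity.
\end{theorem}

\section{Heat flows of smooth functions}\label{s:flow}

Let $\oV,\oV'$ be compatible, $A,B\in\cA(\Omega)$ and $f,g\in L^2(\Omega)$. Set
\[
u(t)=T^{A,\oV}_tf,\qquad v(t)=T^{B,\oV'}_tg.
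\]
The symbol $\iint$ stands for integration over $(0,\infty)\times\Omega$. Outside the appendix, $\lesssim$ hides only absolute constants. Since $\frac{\mathrm d}{\mathrm dt}\|u\|_2^2\leq-2\lambda\|\nabla u\|_2^2$, and likewise for $v$,
\begin{equation}\label{eq:L2}
2\lambda\iint|\nabla u|^2\leq\|f\|_2^2,\qquad2\lambda\iint|\nabla v|^2\leq\|g\|_2^2.
\end{equation}
Recall that the gradient of a Sobolev function vanishes almost everywhere on its zero set. Integrands that contain a power of $|u|$ or $|v|$ are taken to be zero where that function vanishes.

The first lemma is the only place where compatibility matters. Its proof is the usual one; compare \cite[Lemma~4]{Egert}, \cite[Lemma~19]{CD-Mixed} and \cite[Section~2]{Poggio}.

\begin{lemma}\label{l:inv}
Let $F:\C^2\to\C$ be smooth in the real sense, with bounded first derivatives and $F(0,\cdot)=0$. If $a\in\oV$ and $b\in\oV'$, then $F(a,b)\in\oV$.
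\end{lemma}

\begin{proof}
We have $|F(a,b)|\leq C|a|$ and $|\nabla F(a,b)|\leq C(|\nabla a|+|\nabla b|)$. This settles the case $\oV=W^{1,2}(\Omega)$.

If $\oV=W^{1,2}_0(\Omega)$, approximate $a$ by $a_n\in C_c^\infty(\Omega)$ and put $b_n=b$. Then $F(a_n,b_n)\in W^{1,2}(\Omega)$ has compact support in $\Omega$. If $\oV=W^{1,2}_D(\Omega)$ and $\oV'=W^{1,2}_{D'}(\Omega)$, approximate $a$ and $b$ by $a_n\in C_c^\infty(\R^d\setminus D)$ and $b_n\in C_c^\infty(\R^d\setminus D')$. Then $F(a_n,b_n)\in C_c^\infty(\R^d\setminus D)$. In both cases $F(a_n,b_n)$ is a bounded sequence in the Hilbert space $\oV$ that converges to $F(a,b)$ in $L^2(\Omega)$. Weak compactness gives $F(a,b)\in\oV$.
\end{proof}

For a real function $\Phi(\zeta,\eta)$ on $\C^2$, let $\Phi_\zeta=2\partial_{\bar\zeta}\Phi$ and $\Phi_\eta=2\partial_{\bar\eta}\Phi$ be its two partial gradients, regarded as complex numbers. Put
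\[
H_\Phi=\Re\sk{A\nabla u}{\nabla[\Phi_\zeta(u,v)]}+\Re\sk{B\nabla v}{\nabla[\Phi_\eta(u,v)]}.
\]

\begin{lemma}\label{l:flow}
Let $\Phi:\C^2\to[0,\infty)$ be smooth, with bounded second derivatives, and suppose that $\Phi(0,0)=0$ and $\Phi_\zeta(0,\cdot)=\Phi_\eta(\cdot,0)=0$. Then $H_\Phi$ is integrable on $(0,\infty)\times\Omega$ and
\[
\int_\Omega\Phi(u(\tau),v(\tau))+\int_0^\tau\!\!\int_\Omega H_\Phi=\int_\Omega\Phi(f,g),\qquad\forall\tau>0.
\]
In particular, $\iint H_\Phi\leq\int_\Omega\Phi(f,g)$.
\end{lemma}

\begin{proof}
Integrability follows from \eqref{eq:L2}. By Taylor's formula, $(a,b)\mapsto\int_\Omega\Phi(a,b)$ is of class $C^1$ on $L^2(\Omega)\times L^2(\Omega)$. Hence $\cE(t)=\int_\Omega\Phi(u(t),v(t))$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, with
\[
-\cE'(t)=\Re\int_\Omega\Big((\oL^Au)\,\overline{\Phi_\zeta(u,v)}+(\oL^Bv)\,\overline{\Phi_\eta(u,v)}\Big).
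\]
Lemma~\ref{l:inv} gives $\Phi_\zeta(u,v)\in\oV$ and, by symmetry, $\Phi_\eta(u,v)\in\oV'$. So \eqref{eq:ibp} yields $-\cE'(t)=\int_\Omega H_\Phi$, which we integrate over $(0,\tau)$.
\end{proof}

\section{Strategy for Theorem~\ref{t:bil}}

By \eqref{eq:Delta} and symmetry we may assume that $p\geq2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\iint|\nabla u||\nabla v|\leq\Big(\iint|v|^{2-q}|\nabla u|^2\Big)^{1/2}\Big(\iint|v|^{q-2}|\nabla v|^2\Big)^{1/2}.
\end{equation}
The last integral involves one semigroup only. Like $\iint|u|^{p-2}|\nabla u|^2$, it is controlled by $p$-ellipticity (Proposition~\ref{p:one}). The main point is that these two integrals control the mixed one, for arbitrary elliptic $A$ and $B$ (Proposition~\ref{p:two}). To see this we estimate $\nabla u$ on the set where $|u|\leq1$ and $|v|\approx1$ by Caccioppoli's argument, with cut-offs in the values of $(u,v)$ instead of in $(t,x)$. Then we rescale and integrate.

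The weight $|v|^{2-q}$, and the distinction between $|u|^p\leq|v|^q$ and $|u|^p>|v|^q$, are borrowed from the Nazarov--Treil function as it is used in \cite{DV,CD-DivForm}. The difference is that we integrate in $(t,x)$ first and over scales afterwards, so that only bounded Hessians occur.

\section{Two weighted energy estimates}

\subsection{One semigroup}
The following is the familiar $L^r$-dissipativity computation \cite{CM,CD-DivForm,Egert}, carried out with a smooth truncation.

\begin{proposition}\label{p:one}
Let $1<r<\infty$, $\Delta_r(A)>0$ and $f\in(L^2\cap L^r)(\Omega)$. Then $\|u(\tau)\|_r\leq\|f\|_r$ for all $\tau>0$, and
\[
\iint|u|^{r-2}|\nabla u|^2\leq\frac{2}{r\Delta_r(A)}\|f\|_r^r.
\]
\end{proposition}

\begin{proof}
For $0<\varepsilon<1$ let
\[
w(s)=\Big(\frac{s+\varepsilon}{1+\varepsilon s}\Big)^{r/2-1},\qquad\Phi(\zeta)=\frac12\int_0^{|\zeta|^2}w(s)\wrt s.
\]
The fraction lies between $\varepsilon$ and $1/\varepsilon$, and also between $1$ and $s$. Moreover,
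\[
\frac{2sw'(s)}{w(s)}=(r-2)\kappa(s),\qquad\text{where }\ \kappa(s)=\frac{s}{s+\varepsilon}-\frac{\varepsilon s}{1+\varepsilon s}\in[0,1].
\]
Thus $\Phi_\zeta=w(|\zeta|^2)\zeta$ has bounded derivatives, and Lemma~\ref{l:flow} applies to $\Phi$ (take $B=A$, $\oV'=\oV$, $g=0$).

At a given point write $u=\sigma|u|$ and $\nabla u=\sigma\xi$ with $|\sigma|=1$, and evaluate $w$ and $\kappa$ at $|u|^2$. Then
\[
\nabla[\Phi_\zeta(u)]=\sigma w\big(\xi+(r-2)\kappa\Re\xi\big)=\sigma w\Big((1-\kappa)\xi+\kappa\,\frac r2\,\cI_r\xi\Big).
\]
By \eqref{eq:Delta}, $H_\Phi\geq\frac12\Delta_r(A)\,w|\nabla u|^2$. Hence
\[
\int_\Omega\Phi(u(\tau))+\frac{\Delta_r(A)}2\int_0^\tau\!\!\int_\Omega w(|u|^2)|\nabla u|^2\leq\int_\Omega\Phi(f).
\]
As $\varepsilon\to0$ we have $w(|\zeta|^2)\to|\zeta|^{r-2}$ for $\zeta\neq0$ and $\Phi(\zeta)\to|\zeta|^r/r$, while $\Phi(\zeta)\leq|\zeta|^2+|\zeta|^r$. Apply Fatou's lemma on the left and dominated convergence on the right. This gives the first claim, and letting $\tau\to\infty$ gives the second.
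\end{proof}

\subsection{Two semigroups}
Here $p$-ellipticity plays no role.

\begin{proposition}\label{p:two}
In the setting of Section~\ref{s:flow}, for every $p\geq2$,
\[
\lambda\iint|v|^{2-q}|\nabla u|^2\lesssim\|g\|_q^q+\frac{\Lambda^2}{\lambda}\Big(p\iint|u|^{p-2}|\nabla u|^2+\iint|v|^{q-2}|\nabla v|^2\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a single scale.} Fix $h,\psi\in C_c^\infty(\C)$ with $h\geq0$ and $0\leq\psi\leq1$ such that
\begin{itemize}
\item $h(\zeta)=|\zeta|^2$ for $|\zeta|\leq1$, and $h$ is supported in $\{|\zeta|\leq2\}$;
\item $\psi(\eta)=1$ for $\frac12\leq|\eta|\leq1$, and $\psi$ is supported in $\{\frac14\leq|\eta|\leq2\}$.
\end{itemize}
Lemma~\ref{l:flow} applies to
\[
\Phi(\zeta,\eta)=h(\zeta)\psi(\eta)^2.
\]
Let $\chi$ be the indicator function of $\{|u|\leq2,\ \frac14\leq|v|\leq2\}$. Every mixed second derivative of $\Phi$ contains a factor $\psi$. So the chain rule gives, with an absolute constant $c$,
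\[
H_\Phi\geq\psi(v)^2\Re\sk{A\nabla u}{\nabla[h_\zeta(u)]}-c\Lambda\chi\big(\psi(v)|\nabla u||\nabla v|+|\nabla v|^2\big).
\]
The first term on the right is at least $2\lambda\psi(v)^2|\nabla u|^2$ where $|u|\leq1$, is at least $-c\Lambda|\nabla u|^2$ where $1<|u|\leq2$, and vanishes elsewhere. Also,
\[
c\Lambda\chi\psi(v)|\nabla u||\nabla v|\leq\lambda\chi\psi(v)^2|\nabla u|^2+\frac{c^2\Lambda^2}{4\lambda}\chi|\nabla v|^2.
\]
Since $\lambda\leq\Lambda$, it follows that, with another absolute constant $c'$,
\begin{equation}\label{eq:point}
H_\Phi\geq\lambda\one_{\{|u|\leq1,\ \frac12\leq|v|\leq1\}}|\nabla u|^2-c'\frac{\Lambda^2}{\lambda}\Big(\one_{\{1\leq|u|\leq2\}}|\nabla u|^2+\one_{\{\frac14\leq|v|\leq2\}}|\nabla v|^2\Big).
\end{equation}
All terms are integrable by \eqref{eq:L2}, and $\Phi(f,g)\lesssim\one_{\{|g|\geq1/4\}}$. Lemma~\ref{l:flow} now yields
\begin{multline}\label{eq:scale}
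\lambda\iint_{\{|u|\leq1,\ \frac12\leq|v|\leq1\}}|\nabla u|^2\lesssim\big|\{|g|\geq\tfrac14\}\big|\\
+\frac{\Lambda^2}{\lambda}\Big(\iint_{\{1\leq|u|\leq2\}}|\nabla u|^2+\iint_{\{\frac14\leq|v|\leq2\}}|\nabla v|^2\Big).
\end{multline}

\emph{Step 2: all scales.} For $s>0$, apply \eqref{eq:scale} to $s^{-1/p}f$ and $s^{-1/q}g$. Using $1<q\leq2$ to shrink the region on the left and enlarge those on the right, we get
\begin{multline*}
\lambda\iint_{\{|u|^p\leq|v|^q\leq s\leq2|v|^q\}}s^{-2/p}|\nabla u|^2\lesssim\big|\{s\leq16|g|^q\}\big|\\
+\frac{\Lambda^2}{\lambda}\Big(\iint_{\{2^{-p}|u|^p\leq s\leq|u|^p\}}s^{-2/p}|\nabla u|^2+\iint_{\{\frac14|v|^q\leq s\leq16|v|^q\}}s^{-2/q}|\nabla v|^2\Big).
\end{multline*}
Integrate over $s\in(0,\infty)$ with respect to $\mathrm ds$ and use Tonelli's theorem. Since $q(1-2/p)=2-q$, for $a>0$ we have
\[
\int_{a^q}^{2a^q}\frac{\mathrm ds}{s^{2/p}}\geq\frac{a^{2-q}}2,\qquad
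\int_{2^{-p}a^p}^{a^p}\frac{\mathrm ds}{s^{2/p}}\leq pa^{p-2},\qquad
\int_{a^q/4}^{16a^q}\frac{\mathrm ds}{s^{2/q}}\lesssim a^{q-2}.
\]
This proves the proposition with the integral on its left-hand side restricted to $\{|u|^p\leq|v|^q\}$. On the complement of this set, $|v|^{2-q}=(|v|^q)^{1-2/p}\leq|u|^{p-2}$, so that part of the integral is bounded by the right-hand side as well.
\end{proof}

\section{Proof of Theorem~\ref{t:bil}}

Assume that $p\geq2$ and $\|f\|_p=\|g\|_q=1$. Proposition~\ref{p:one} and \eqref{eq:Delta} give
\[
p\iint|u|^{p-2}|\nabla u|^2\leq\frac2\Delta,\qquad\iint|v|^{q-2}|\nabla v|^2\leq\frac2\Delta.
\]
As $\Delta\leq\lambda\leq\Lambda$, Proposition~\ref{p:two} then gives $\iint|v|^{2-q}|\nabla u|^2\lesssim\Lambda^2/(\lambda^2\Delta)$. By \eqref{eq:CS}, we conclude that $\iint|\nabla u||\nabla v|\lesssim\Lambda/(\lambda\Delta)$. \qed

\section{Functional calculus and maximal regularity: proof of Theorem~\ref{t:calc}}\label{s:calc}

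The deduction is that of \cite{CD-Mixed}, except that contractivity now comes from Proposition~\ref{p:one}. Write $\bS_\theta=\{z\neq0:|\arg z|<\theta\}$. We use two classical results about a semigroup $(e^{-z\oL})$ on $L^p(\Omega)$ that is bounded and analytic in $\bS_{2\theta}$, where $0<\theta<\pi/4$.

\begin{enumerate}
\item[(a)] \cite[Theorems 3.8 and 4.6, Example 4.8]{CDMY}. The space $L^p(\Omega)$ is the direct sum of the kernel and the closure of the range of $\oL$. Suppose that, for both signs and all $f\in L^p(\Omega)$, $g\in L^q(\Omega)$,
\begin{equation}\label{eq:weak}
\int_0^\infty\big|\big\langle\oL\exp(-te^{\pm i\theta}\oL)f,g\big\rangle\big|\wrt t\leq C\|f\|_p\|g\|_q.
\end{equation}
Then, on the closure of its range, $\oL$ has a bounded $H^\infty(\bS_\phi)$-calculus for every $\phi>\pi/2-\theta$.
\item[(b)] \cite{DoreVenni,PS}. If $\oL$ has such a calculus for some $\phi<\pi/2$, then it has parabolic maximal regularity. That is, for $1<r<\infty$, $\tau<\infty$ and $F\in L^r(0,\tau;L^p)$, the mild solution of $y'+\oL y=F$, $y(0)=0$, satisfies $y',\oL y\in L^r(0,\tau;L^p)$.
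\end{enumerate}

With $\mu=1-2/p$ and $\sigma=\cI_q\xi$ we have $\cI_p\sigma=(1-\mu^2)\xi$, whence
\[
(1-\mu^2)\Re\sk{A^*\xi}{\cI_q\xi}=\Re\sk{A\sigma}{\cI_p\sigma}.
\]
So $A^*$ is $p$-elliptic. Also, directly from the definition,
\begin{equation}\label{eq:rot}
\Delta_p(e^{i\alpha}A)\geq\Delta_p(A)-2\Lambda(A)|\alpha|,\qquad\alpha\in\R.
\end{equation}
Choose $\theta\in(0,\pi/4)$ such that $e^{i\alpha}A$ and $e^{i\alpha}A^*$ are $p$-elliptic for $|\alpha|\leq2\theta$.

We omit $\oV$ from the notation. Since $T^A_{te^{i\alpha}}=T^{e^{i\alpha}A}_t$, Proposition~\ref{p:one} shows that $T^A_z$ is an $L^p$-contraction for $z\in\bS_{2\theta}$. For $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$, the function $z\mapsto\langle T^A_zf,g\rangle$ is holomorphic there and tends to $\sk fg$ as $z\to0$. By density, $(T^A_z)$ extends to a weakly continuous, hence strongly continuous, analytic contraction semigroup on $L^p(\Omega)$. For the same $f,g$ and $z=te^{\pm i\theta}$, formula \eqref{eq:ibp} gives
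\[
\big|\big\langle\oL^AT^A_{2z}f,g\big\rangle\big|=\big|\big\langle\oL^AT^A_zf,T^{A^*}_{\bar z}g\big\rangle\big|\leq\Lambda(A)\int_\Omega\big|\nabla T^A_zf\big|\,\big|\nabla T^{A^*}_{\bar z}g\big|.
\]
Theorem~\ref{t:bil}, for the matrices $e^{\pm i\theta}A$ and $e^{\mp i\theta}A^*$ and with $\oV'=\oV$, yields \eqref{eq:weak} for these $f,g$. Density and Fatou's lemma extend it to $L^p\times L^q$. Now apply (a) and (b). \qed

\appendix

\section{Incompatible boundary conditions: proof of Proposition~\ref{p:rest}}\label{s:app}

\subsection{The positive case}
Let $\oV=W^{1,2}(\Omega)$ and $\|f\|_p=\|g\|_q=1$. Implicit constants may now depend on $p,\Delta,\lambda,\Lambda$. By \eqref{eq:CS} and Proposition~\ref{p:one}, it suffices to show that $\iint|v|^{2-q}|\nabla u|^2\lesssim1$. The equation for $v$ can no longer be tested against a function of $u$. We avoid it by replacing $|v|$ with a majorant that decreases in time.

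One further result is needed \cite[Theorem~1]{CD-Max}: if $B$ is $q$-elliptic and $\oV'$ is as in Section~\ref{s:bc}, then
\begin{equation}\label{eq:max}
\Big\|\sup_{t>0}\big|T^{B,\oV'}_tg\big|\Big\|_q\leq C\|g\|_q,
\end{equation}
where $C$ depends only on $q$, $\Delta_q(B)$, $\lambda(B)$ and $\Lambda(B)$. Its proof uses Theorem~\ref{t:calc}, which we have obtained independently of this appendix.

Let $\theta=\Delta/(4\Lambda)$. By \eqref{eq:rot}, $\Delta_q(e^{i\alpha}B)\geq\Delta/2$ for $|\alpha|\leq\theta$. Put $v(z)=T^{B,\oV'}_zg$ and, for $j\in\mathbb Z$,
\[
R_j=\{z\in\bS_\theta:2^{j-1}<|z|<2^{j+2}\},\qquad N_j=\frac{c}{|R_j|}\int_{R_j}|v(z)|\in W^{1,2}(\Omega),
\]
where the integral is taken with respect to area. The mean value property of $z\mapsto v(z)$ lets us choose $c=c(\theta)$ so that $|v(t)|\leq N_j$ for $2^j\leq t\leq2^{j+1}$. The inequalities of Cauchy--Schwarz and Jensen (note that $0<2-q<1$) give
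\[
|\nabla N_j|^2\lesssim\frac{N_j^{2-q}}{|R_j|}\int_{R_j}|v(z)|^{q-2}|\nabla v(z)|^2.
\]
Set $e_j=\int_\Omega N_j^{q-2}|\nabla N_j|^2$ and $N^*=\sup_jN_j$. Pass to polar coordinates in $R_j$, and apply Proposition~\ref{p:one} and \eqref{eq:max} to $e^{i\alpha}B$ for each $|\alpha|<\theta$. This gives
\[
\sum_j2^je_j\lesssim1,\qquad\|N^*\|_q\lesssim1.
\]
Fix $n\in\mathbb N$ and let $I=[2^{-n},2^{n+1})$. For $|j|\leq n$ and $2^j\leq t<2^{j+1}$ define $m(t)=\max_{j\leq k\leq n}N_k$. Then $m$ is nonincreasing in $t\in I$, and $|v|\leq m\leq N^*$. Since $\nabla m=\nabla N_k$ almost everywhere on $\{m=N_k\}$,
\[
\int_I\!\int_\Omega m^{q-2}|\nabla m|^2\leq\sum_j2^j\sum_{k\geq j}e_k\lesssim1.
\]

Let $h$ be as in Proposition~\ref{p:two}. Let $\psi:\R\to[0,1]$ now be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Consider $\cE(t)=\int_\Omega h(u)\psi(m)^2$. At the points $2^j$ this function can only jump down, and $0\leq\cE\lesssim|\{N^*\geq\frac14\}|$. Between these points $m$ does not depend on $t$, and $h_\zeta(u)\psi(m)^2\in W^{1,2}(\Omega)=\oV$. Hence
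\[
-\cE'(t)=\int_\Omega\Re\sk{A\nabla u}{\nabla[h_\zeta(u)\psi(m)^2]}.
\]
By the computation in Step~1 of Proposition~\ref{p:two}, this integrand is bounded below by the right-hand side of \eqref{eq:point} with $m$ in place of $v$. So \eqref{eq:scale} holds on $I\times\Omega$, with $m$ and $N^*$ in place of $v$ and $g$. The same is true for $(s^{-1/p}u,s^{-1/q}m,s^{-1/q}N^*)$. Step~2 and Proposition~\ref{p:one} therefore give $\int_I\int_\Omega m^{2-q}|\nabla u|^2\lesssim1$. Use $|v|\leq m$ and let $n\to\infty$. This proves (i). \qed

\subsection{The counterexample}
Choose $0<a<2/q-1$, and let $(\rho,\vartheta,y)$ be cylindrical coordinates in $\R^3$. Set
\[
U=\{\rho<1,\ 0<y<\pi\},\qquad\Omega_k=U\cap\{2^{-k-1}<\rho<2^{-k}\},\qquad\Omega=\bigcup_{k\geq0}\Omega_k,
\]
and $D=\partial U\subset\partial\Omega$. Let $B$ be the identity matrix. Following Meyers \cite{Meyers}, let $A={\rm diag}(1,a^2,1)$ in the orthonormal cylindrical frame. Both matrices are $p$-elliptic, because for real $A$ and real $\xi_1,\xi_2$,
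\[
\Re\sk{A(\xi_1+i\xi_2)}{\cI_p(\xi_1+i\xi_2)}=\tfrac2q\sk{A\xi_1}{\xi_1}+\tfrac2p\sk{A\xi_2}{\xi_2}.
\]

Since $U\setminus\Omega$ is a null set, $\oV=W^{1,2}_D(\Omega)$ coincides with $W^{1,2}_0(U)$. Thus $\oL^A$ is the operator $-\partial_\rho^2-\rho^{-1}\partial_\rho-a^2\rho^{-2}\partial_\vartheta^2-\partial_y^2$ with Dirichlet conditions on $U$. If $\gamma$ is a positive zero of the Bessel function $J_a$, then
\[
f=J_a(\gamma\rho)\sin\vartheta\sin y
\]
is a bounded eigenfunction with eigenvalue $\gamma^2+1$. The axis causes no difficulty: $|\nabla f|=O(\rho^{a-1})$ is square integrable, and the flux through $\{\rho=\varepsilon\}$ is $O(\varepsilon^a)$. Near the axis,
\[
|\nabla f|\geq\rho^{-1}|\partial_\vartheta f|\gtrsim\rho^{a-1}|\cos\vartheta|\sin y.
\]

On the other hand, $\Omega_k$ is a component of $\Omega$, so $g_k=\one_{\Omega_k}\cos y$ belongs to $\oV'=W^{1,2}(\Omega)$. Integration by parts in $y$ shows that $\oL^Bg_k=g_k$. For large $k$, the left-hand side of \eqref{eq:bil} for $f$ and $g_k$ is therefore
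\[
\frac1{\gamma^2+2}\int_{\Omega_k}|\nabla f|\sin y\gtrsim2^{-k(1+a)},
\]
whereas $\|f\|_p\|g_k\|_q\lesssim2^{-2k/q}$, with constants independent of $k$. Since $1+a<2/q$, the ratio is unbounded. This proves (ii). \qed

\end{document}
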